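\documentclass{amsart}
\usepackage[british]{babel}
\usepackage{amssymb}
\usepackage[shortlabels]{enumitem}
\setlist{leftmargin=*}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem{assumption}[thm]{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\let\div\relax
\DeclareMathOperator{\div}{div}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\SF}{sf}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\def\C{\mathbb{C}}
\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\T{\mathbb{T}}
\def\A{\mathcal{A}}
\def\D{\mathcal{D}}
\def\V{\mathcal{V}}
\def\F{\mathcal{F}}
\def\I{\mathcal{I}}
\def\eff{\mathrm{h}}
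\renewcommand{\epsilon}{\varepsilon}

\begin{document}

\title{The bulk--edge correspondence for Maxwell's equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove the bulk--edge correspondence conjectured by Haldane and Raghu for the full Maxwell system, in two- and three-dimensional photonic crystals with bounded measurable bianisotropic coefficients and a Lipschitz edge which need not be periodic. The net number of edge modes in a gap is the Berry flux of the bands below it, corrected, when these bands reach zero frequency, by an explicit term which depends on the homogenised medium. For lossless media with indefinite coefficients, where the correspondence can fail, we identify the defect along a periodic edge: it is the spectral flow of the static operator $\div(W\nabla\,\cdot\,)$.
\end{abstract}


\maketitle

\section{Introduction}

This paper concerns the edge modes of the lossless Maxwell system
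\begin{equation}\label{eq:maxwell}
\begin{pmatrix} i\curl H\\ -i\curl E\end{pmatrix}
=\omega W\begin{pmatrix}E\\ H\end{pmatrix}\quad\text{in $\Omega$},
\qquad
W=\begin{pmatrix}\epsilon&\alpha\\ \alpha^*&\mu\end{pmatrix},
\end{equation}
subject to
\[
\nu\times E=0\quad\text{on $\partial\Omega$}.
\]
Here $\omega>0$ is the frequency and $\nu$ is the unit normal. The Hermitian matrix $W$ collects the permittivity $\epsilon$, the permeability $\mu$ and the magnetoelectric coupling $\alpha$. Outside a layer around $\{x_1=0\}$, which we call the edge, the medium is a periodic crystal on one side, and either a second crystal or a perfect conductor on the other.

Haldane and Raghu \cite{HR,RH} predicted that, at a frequency in a band gap, the net number of modes travelling along the edge is given by the Chern numbers of the bands below the gap. The resulting one-way waves were observed in \cite{Wang}, and De Nittis and Lein \cite{DL19} formulated the prediction as a conjecture about the Maxwell operator. For electrons the corresponding statement is a theorem, see e.g.\ \cite{Hat,KRS,EG,EGS}. For light, the closest rigorous results known to us are those of Drouot \cite{Dro}, on interfaces between scalar elliptic operators with smooth coefficients, and of Qiu and Zhang \cite{QZ}, on scalar divergence form operators in large bounded domains. They apply to \eqref{eq:maxwell} when it splits into two planar scalar equations; in that setting arbitrary Chern numbers occur \cite{AGQ}. Silveirinha \cite{Sil} gave a physical argument based on thermal fluctuations. We are not aware of a proof for the vector system, which is needed as soon as the polarisations are coupled, the propagation is oblique or the crystal is three-dimensional. It is also known that the correspondence can fail in plasmas and other media for which $W$ is indefinite \cite{GM}; see \cite{GJT} for an analogous failure in fluids.

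The main obstacle is the space of gradient fields. It gives the Maxwell operator an infinite-dimensional kernel, so that the resolvent is not locally compact. Moreover the lowest bands touch this kernel, and their spectral projection is discontinuous at the point of contact \cite{DL14}. Our tool is the idea by which Alberti, Brown, Marletta and Wood \cite{ABMW} computed the essential spectrum of Maxwell pencils: after a Helmholtz decomposition, a localised change of the coefficients acts, up to compact terms, only through the static operator $\div(W\nabla\,\cdot\,)$. We show that this reduction also controls the topological indices. We combine it with trace identities modelled on those of the quantum Hall effect \cite{EG,EGS,CG}, and with the view of homogenisation as a threshold effect \cite{BS}.

There are two main results. Theorem~\ref{thm:main} establishes the correspondence for all uniformly positive $W\in L^\infty$. When the lowest bands reach zero frequency, the integral of the Berry curvature of the electromagnetic field need not be an integer, and the theorem supplies the term which has to be added to it. Theorem~\ref{thm:indef} drops positivity, for edges which are periodic. It states that the quantity determined by the bulk is the net number of edge modes \emph{minus} the spectral flow of the static operator.

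The interest of edge modes lies in their robustness. Theorem~\ref{thm:main} makes this precise: if the index is not zero, then neither roughness of the wall nor disorder near it can remove the absolutely continuous spectrum from any part of the gap.

\section{Main results}

Let $\T=\R/\Z$ and $d\in\{2,3\}$. We put $X=\R^2$ if $d=2$ and $X=\R^2\times\T$ if $d=3$. In both cases $E$ and $H$ have three components, and $\partial_3=0$ if $d=2$. The physical fields carry a further factor $e^{i\kappa x_3}$ with $\kappa\in\R$. For $d=3$ only the class of $\kappa$ modulo $2\pi$ matters, and we take $|\kappa|\le\pi$ unless stated otherwise.

For $\xi,k\in\R^3$ we write $\nabla_k=\nabla+ik$ and
\[
S(\xi)(E,H)=(-\xi\times H,\ \xi\times E),\qquad R_k=S(-i\nabla_k)=R_0+S(k).
\]
The matrix $S(\xi)$ is symmetric, with double eigenvalues $0$ and $\pm|\xi|$. On an open set $\Omega$ we use the spaces
\[
\D=H_0(\curl,\Omega)\oplus H(\curl,\Omega),\qquad \V=H^1_0(\Omega)\oplus H^1(\Omega),
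\]
where the subscript $0$ denotes the closure of the test functions. The operator $R_k$ is self-adjoint in $L^2(\Omega;\C^6)$ with domain $\D$, and $\nabla_k\V\subseteq\ker R_k$.

A \emph{weight} is a measurable Hermitian $6\times6$ matrix function with
\begin{equation}\label{eq:ell}
\Lambda^{-1}\le W\le\Lambda\quad\text{almost everywhere},
\end{equation}
for some $\Lambda\ge1$. A \emph{crystal} is a $\Z^d$-periodic weight on $X$.

\begin{assumption}\label{ass}
The set $\Omega\subseteq X$ is open and connected, $W$ is a weight on $\Omega$, and the following hold for some $\ell>0$ and $0<r<1/2$.
\begin{enumerate}[(a)]
\item For each $x\in\Omega$ there is an open set $O_x$, with $\Omega\cap B(x,r)\subseteq O_x\subseteq\Omega$, which is a bi-Lipschitz image of $(0,1)^d$ with constants independent of $x$.
\item $\Omega$ contains $\{x_1>\ell\}$, and there $W$ equals a crystal $W_+$.
\item Either $\Omega\subseteq\{x_1>-\ell\}$ (a \emph{wall}), or $\Omega$ contains $\{x_1<-\ell\}$ and there $W$ equals a crystal $W_-$ (an \emph{interface}).
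\end{enumerate}
\end{assumption}

The Maxwell operator is $M=W^{-1/2}R_{\kappa e_3}W^{-1/2}$, with domain $W^{1/2}\D$. We write $M_\pm$ for the Maxwell operators of $W_\pm$ on $X$. A \emph{gap} is an open interval $\Delta\subseteq(0,\infty)$ which does not meet $\sigma(M_\pm)$. In the case of a wall, all terms involving $W_-$ or $M_-$ are to be omitted.

A \emph{switch} in $x_j$ is a bounded real function of $x_j$ which equals $0$ near $-\infty$ and $1$ near $+\infty$. We fix a smooth switch $\chi$ in $x_2$. The Poynting flux along the edge is measured by the bounded multiplication operator
\[
J=i[M,\chi]=W^{-1/2}S(\nabla\chi)W^{-1/2}.
\]

\begin{defn}
Let $\Delta$ be a gap, and let $\rho\in C_c^\infty(\Delta)$ be real with $\int\rho=1$. The \emph{edge index} is
\[
\I(\Delta)=2\pi\Tr\bigl(\rho(M)J\bigr).
\]
\end{defn}

This is the usual edge conductance. For a periodic edge it is the number of modes moving in the direction $e_2$ minus the number moving in the direction $-e_2$: see Lemma~\ref{lem:count}.

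We turn to the bulk. For a crystal $W$ consider the Bloch operators $\hat M(k)=W^{-1/2}R_kW^{-1/2}$ on $\T^d$. Given $\omega$ in a gap, let $P(k)$ be the spectral projection of $\hat M(k)$ for $(0,\omega)$. We shall see that it has finite rank, and is smooth in $k$ as long as $k\notin2\pi\Z^d$ and $\omega\notin\sigma(\hat M(k))$; here $\Z^2$ is identified with $\Z^2\times\{0\}$. The \emph{Berry curvature} of a smooth family of finite rank orthogonal projections is the closed two-form
\[
\F_P=i\Tr(P\,dP\wedge dP).
\]
The \emph{homogenised weight} is the positive matrix $W_\eff$ given by
\begin{equation}\label{eq:hom}
c^*W_\eff c=\min_{q\in H^1(\T^d;\C^2)}\int_{\T^d}(c+\nabla q)^*W(c+\nabla q)\,dx,\qquad c\in\C^6.
\end{equation}
For a unit vector $\theta$, let $p(\theta)$ be the positive spectral projection of the matrix $W_\eff^{-1/2}S(\theta)W_\eff^{-1/2}$.

\begin{defn}
The \emph{Berry flux} and the \emph{threshold term} of a crystal are
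\[
\mathcal B(W)=\frac1{2\pi}\int_{[-\pi,\pi]^2\times\{\kappa\}}\F_P,
\qquad
\gamma(W)=\frac1{2\pi}\int_{\{|\theta|=1,\ \theta_3>0\}}\F_p,
\]
both surfaces being oriented by the upward normal. The \emph{bulk index} is
\[
\mathcal C(W)=\begin{cases}\mathcal B(W)&\text{if $\kappa\ne0$},\\ \mathcal B(W)+\gamma(W)&\text{if $\kappa=0$}.\end{cases}
\]
\end{defn}

Our first result is the following.

\begin{thm}\label{thm:main}
Let Assumption~\ref{ass} hold, let $\Delta$ be a gap and let $\omega\in\Delta$. The edge index and the bulk indices are well-defined integers, and
\[
\I(\Delta)=\mathcal C(W_+)-\mathcal C(W_-).
\]
If this number is not zero, then $\Delta$ is contained in the absolutely continuous spectrum of $M$.
\end{thm}

For $\kappa=0$ the bulk index thus has two parts.
\begin{itemize}
\item The Berry flux, which is the direct analogue of the Chern number of an electronic insulator. By itself it is not quantised: see Example~\ref{ex:gyro}.
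\item The threshold term, which is the same for all gaps. If $\alpha=0$, then $W_\eff$ is block diagonal, with blocks $\epsilon_\eff$ and $\mu_\eff$, and Lemma~\ref{lem:gamma} gives
\begin{equation}\label{eq:gamma}
\gamma(W)=\frac{g(\epsilon_\eff)+g(\mu_\eff)}2,\qquad
g(a)=\frac{\im a_{12}}{\sqrt{a_{11}a_{22}-(\re a_{12})^2}}.
\end{equation}
\end{itemize}

For the second result, let $\Omega$ be as in Assumption~\ref{ass} and invariant under translation by $e_2$, and put $\Omega^\sharp=\Omega/\Z e_2$. We now allow $W$ to be \emph{any} bounded measurable Hermitian matrix function on $\Omega^\sharp$, for instance the value at the frequency $\omega$ of a lossless dispersive constitutive law. Let $\kappa\ne0$ and $k=(0,s,\kappa)$, and let $\Gamma=\Gamma(s)$ be the orthogonal projection of $L^2(\Omega^\sharp;\C^6)$ onto $\nabla_k\V$. We consider the self-adjoint operators
\[
T_W(s)=R_k-\omega W,\qquad L_W(s)=(1-\Gamma)-\omega\,\Gamma W\Gamma .
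\]
On gradients, $L_W$ represents the form of the static operator $\omega\,\nabla_k\cdot(W\nabla_k\,\cdot\,)$; on their complement it is the identity. We call such a family \emph{Fredholm} if it is so for all $s$, and then write $\SF$ for its spectral flow over $-\pi\le s\le\pi$, see \cite{BLP}. Since $\partial_sT_W=S(e_2)$, the integer $\SF T_W$ counts the edge modes of frequency $\omega$ with the sign of their Poynting flux.

\begin{thm}\label{thm:indef}
Let $\kappa\neq0$ and $\omega>0$. Let $W$ and $W'$ be bounded Hermitian matrix functions on $\Omega^\sharp$ which agree for $|x_1|>\ell$, and suppose that $T_{W'}$ and $L_{W'}$ are Fredholm. Then $T_W$ is Fredholm if and only if $L_W$ is, and in that case
\begin{equation}\label{eq:relative}
\SF T_W-\SF L_W=\SF T_{W'}-\SF L_{W'}.
\end{equation}
In particular, suppose that $W$ satisfies Assumption~\ref{ass} except for positivity in $\{|x_1|\le\ell\}$, that $\omega$ lies in a gap, and that $T_W$ or $L_W$ is Fredholm. Then
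\begin{equation}\label{eq:defect}
\SF T_W=\mathcal C(W_+)-\mathcal C(W_-)+\SF L_W .
\end{equation}
\end{thm}

\begin{remark}
If $T_W$ is Fredholm for $\kappa=0$, then it remains so, with the same spectral flow, for small $\kappa$. By Proposition~\ref{prop:threshold}, formula \eqref{eq:defect} therefore holds for $\kappa=0$ as well, with $L_W$ evaluated at any sufficiently small $\kappa>0$.
\end{remark}

The examples below show that neither $\gamma$ nor $\SF L_W$ can be omitted.

\begin{example}\label{ex:gyro}
Let $d=2$, $\kappa=0$, $\Omega=\{x_1>0\}$, $\alpha=0$ and
\begin{equation}\label{eq:gyro}
\epsilon=\mu=\begin{pmatrix}1&ib&0\\-ib&1&0\\0&0&a(x)\end{pmatrix},\qquad -1<b<1.
\end{equation}
In the bulk, both $E_3$ and $H_3$ satisfy $-\nabla^2u=(1-b^2)\omega^2au$. On the unit cell take $a=\delta+|B|^{-1}1_B$, where $B$ is the central disc of radius $t$. The first Dirichlet eigenvalue of $-a^{-1}\nabla^2$ on the cell is at most $2\pi/\log(1/(2t))$. The Poincar\'e inequality for functions with mean zero on $B$ shows that the second Neumann eigenvalue is at least $1/2$ if $\delta$ is small in terms of $t$. For small $t$ there is thus a gap, which moves continuously with $b$.

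By Proposition~\ref{prop:index} the edge index does not depend on $b$, and for $b=0$ it vanishes by the time reversal symmetry \eqref{eq:TR}. The minimum in \eqref{eq:hom} is attained at $q=0$, so $\gamma(W)=b$. Theorem~\ref{thm:main} gives
\[
\mathcal B(W)=-b .
\]
\end{example}

\begin{example}
Let $d=2$, $\kappa=0$ and $\alpha=0$, and let $e_3$ be an eigenvector of $\epsilon$ and $\mu$ everywhere. Then $M$ splits into a TM part, acting on $(E_3,H_1,H_2)$, and a TE part, and the two involve disjoint sets of coefficients. Suppose that $\omega$ lies in a gap of the TM part only, as in \cite{Wang}. We may replace the TE coefficients by those of \eqref{eq:gyro} with $b=0$, multiplying $a$ by a constant so that $\omega$ lies in their gap. By time reversal they contribute neither to $\I$ nor to $\mathcal B$. For a wall we obtain
\[
\I_{\rm TM}=\mathcal B_{\rm TM}+\tfrac12\,g(\mu_\eff).
\]
\end{example}

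\begin{example}
Take the medium of Example~\ref{ex:gyro} with $b=0$, and a small $\kappa>0$, so that the bulk index is zero. In the layer $0<x_1<1$, replace $\mu$ by the indefinite matrix \eqref{eq:gyro} with $1<b<2$. The electric part of $L_W$ is invertible. In the magnetic part we may deform $a$ to $1$ without affecting the Fredholm property, since $a$ enters only a term of order zero and the form stays definite outside the layer. On the potentials $q(x_1)e^{i(\xi-s)x_2}$, $\xi\in s+2\pi\Z$, the form of $-\omega^{-1}L_W$ then becomes
\[
\int_0^\infty\bigl(|q'|^2+(\xi^2+\kappa^2)|q|^2\bigr)\,dx_1+b\,\xi\bigl(|q(0)|^2-|q(1)|^2\bigr).
\]
The integral is the squared norm of the gradient. The corresponding operator is therefore a perturbation of the identity of rank two, and its two non-trivial eigenvalues tend to $1\pm b$ and $1\mp b/2$ as $\xi\to\pm\infty$. So there is one negative eigenvalue near $\xi=-\infty$ and none near $\xi=+\infty$. Hence $L_W$ is Fredholm and
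\[
\SF T_W=\SF L_W=-1 .
\]
The trivial crystal has acquired a one-way mode, of the kind familiar for a ferrite on a metal surface.
\end{example}

\section{Helmholtz decomposition and trace estimates}

We write $s_j(A)$ for the singular values of an operator and $\|A\|_p=(\sum_js_j(A)^p)^{1/p}$. The first lemma is a quantitative form of the reduction in \cite{ABMW}: the solenoidal part of a field is regular, and the gradient part is recovered from it by inverting the static operator.

\begin{lem}\label{lem:helm}
Let $W$ be a weight on $\Omega$, $\Omega^\sharp$, $X$ or $\T^d$, and let
\[
\mathcal X=\{u\in\D:\ Wu\perp\nabla_k\V\},
\]
with the norm of $\D$. For each unit cube $Q$, the restriction map $\mathcal X\to L^2(Q;\C^6)$ has finite norm $\|\cdot\|_4$. The bound depends only on $\Lambda$, on an upper bound for $|k|$ and on the constants in Assumption~\ref{ass}(a).
\end{lem}

\begin{proof}
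By a covering argument it suffices to treat the map $u\mapsto\zeta u$, where $\zeta\in C_c^\infty(B(x,r))$ is a real cut-off function. The field $\zeta u$ lies in $\D(O_x)$. If $v\in\V(O_x)$, then $\zeta v$ extends by zero to an element of $\V$, and so
\[
\langle W\zeta u,\nabla v\rangle=-\langle Wu,v\,\nabla_k\zeta\rangle .
\]
We pull $\zeta u$ back to $Y=(0,1)^d$ as a pair of one-forms, leaving the third components unchanged if $d=2$. This gives a weight $\tilde W$, a field $\tilde u\in\D(Y)$ and a function $f\in L^2(Y;\C^2)$ such that
\[
\langle\tilde W\tilde u,\nabla v\rangle=\langle f,v\rangle,\qquad v\in\V(Y).
\]
Both $\tilde u$ and $f$ depend linearly and boundedly on $u$.

Let $\V_0$ consist of the elements of $\V(Y)$ whose second component has mean zero, and write
\[
\tilde u=\nabla q+\Psi,\qquad q\in\V_0,\quad \Psi\perp\nabla\V_0 .
\]
Both components of $\Psi$ are divergence free. The first has zero tangential trace and the second has zero normal trace. As $Y$ is convex, $u\mapsto\Psi$ is bounded into $H^1(Y)$, see \cite[Ch.~I, \S3]{GR}. By \eqref{eq:ell} and the Lax--Milgram theorem, $\nabla^*\tilde W\nabla\colon\V_0\to\V_0'$ is invertible, and
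\[
q=(\nabla^*\tilde W\nabla)^{-1}\bigl(f-\nabla^*\tilde W\Psi\bigr).
\]
Thus each term of $\tilde u$ factors through the embedding $H^1(Y)\hookrightarrow L^2(Y)$ or through its adjoint. The singular values of this embedding are $O(j^{-1/d})$, and $d<4$.
\end{proof}

\begin{lem}\label{lem:low}
Let $W$ be a crystal, and let $m(k)$ be the smallest non-zero value of $|k+\xi|$ for $\xi\in2\pi\Z^d$. The positive spectrum of $\hat M(k)$ is discrete, and there is no spectrum in $0<|\omega|<m(k)/\Lambda$.
\end{lem}

\begin{proof}
For $f\in C_c^\infty(0,\infty)$ the range of $f(\hat M(k))$ is orthogonal to $W^{1/2}\nabla_k\V$. Hence $W^{-1/2}f(\hat M(k))$ maps $L^2$ boundedly into $\mathcal X$, and $f(\hat M(k))$ is compact. Next, for $v=W^{1/2}u$, Fourier series give
\[
\|\hat M(k)v\|\ge\Lambda^{-1/2}m(k)\dist(u,\ker R_k)\ge\Lambda^{-1}m(k)\dist(v,\ker\hat M(k)).\qedhere
\]
\end{proof}

In particular $P(k)$ is a Riesz projection of finite rank, with the smoothness claimed above. The form $\F_P$ is periodic, since $P(k+\xi)=e^{-i\xi\cdot x}P(k)e^{i\xi\cdot x}$ for $\xi\in2\pi\Z^d$.

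From now on, bounded operators on $L^2(\Omega;\C^6)$ are extended by zero to $L^2(X;\C^6)$. For $m\in\Z^2$ let $1_m$ be the indicator function of $\{(x_1,x_2)\in m+[0,1)^2\}$, and put $A_{mn}=1_mA1_n$. We use the notation $\langle t\rangle=1+|t|$.

\begin{defn}
The algebra $\A$ consists of the bounded operators such that
\[
\|A_{mn}\|_1\le C_N\langle m-n\rangle^{-N}\quad\text{for every $N$}.
\]
For $j=1,2$, the ideal $\A_j$ is defined by the same bound with a further factor $\langle n_j\rangle^{-N}$.
\end{defn}

These classes are stable under multiplication by bounded matrix functions. The following facts are immediate from the definition.
\begin{enumerate}[(a)]
\item The elements of $\A_1\cap\A_2$ are of trace class. They include all products of an element of $\A_1$ and an element of $\A_2$.
\item If $A\in\A$ and $\lambda$ is a switch in $x_j$, then $[\lambda,A]\in\A_j$.
\item If $A\in\A$, $\eta$ is a bounded scalar function and $[\eta,A]$ is of trace class, then
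\begin{equation}\label{eq:zero}
\Tr[\eta,A]=\sum_m\Tr[\eta,A_{mm}]=0 .
\end{equation}
\end{enumerate}

\begin{prop}\label{prop:est}
Let $f\in C_c^\infty(0,\infty)$. Then $f(M)$ and $f(M_\pm)$ belong to $\A$, and
\begin{equation}\label{eq:bulk}
\bigl\|\bigl(f(M)-f(M_\pm)\bigr)_{mn}\bigr\|_1\le C_N\langle m-n\rangle^{-N}\langle n_1\rangle^{-N}\qquad\text{for $\pm n_1\ge0$}.
\end{equation}
In particular $f(M)\in\A_1$ if $f$ is supported in a union of gaps. For fixed $\Omega$, $\ell$ and $\Lambda$ the bounds are uniform in $W$ and locally uniform in $\kappa$, and each block $f(M)_{mn}$ is continuous in trace norm as a function of $(W,\kappa)\in L^\infty\times\R$.
\end{prop}

\begin{proof}
We first estimate operator norms. If $\varphi$ is real, bounded and Lipschitz, then $e^{\pm\varphi}$ preserves the domain of $M$, and
\[
e^\varphi Me^{-\varphi}=M+iW^{-1/2}S(\nabla\varphi)W^{-1/2}.
\]
Hence $\|e^\varphi e^{-itM}e^{-\varphi}\|\le\exp(\Lambda|t|\,\|\nabla\varphi\|_\infty)$. Taking for $\varphi$ large multiples of a truncated distance function, we see that $e^{-itM}$ propagates supports with speed at most $\Lambda$. The same holds for $M_\pm$. By uniqueness for the Cauchy problem, $e^{-itM}1_n=e^{-itM_\pm}1_n$ when $\Lambda|t|<\pm n_1-\ell-1$. Writing
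\begin{equation}\label{eq:fourier}
f(\omega)=\int\hat f(t)e^{-it\omega}\,dt,
\end{equation}
with $\hat f$ rapidly decreasing, we obtain all the stated bounds with the operator norm in place of the trace norm. Continuity in operator norm follows from
\[
(M-z)^{-1}=W^{1/2}(R_{\kappa e_3}-zW)^{-1}W^{1/2},\qquad z\notin\R .
\]

As in Lemma~\ref{lem:low}, the operator $W^{-1/2}f(M)$ is bounded into $\mathcal X$. So $\|f(M)_{mn}\|_4\le C$ by Lemma~\ref{lem:helm}, and by interpolation $\|f(M)_{mn}\|_8\le C_N\langle m-n\rangle^{-N}$. Now $f=ff_1^{15}$, where $f_1\in C_c^\infty(0,\infty)$ equals $1$ on $\supp f$. H\"older's inequality and the subadditivity of $\|\cdot\|_{1/2}^{1/2}$, see \cite{McC}, give $\|f(M)_{mn}\|_{1/2}\le C$, and likewise for $M_\pm$. If $A$ is such a block, or a difference of two of them, then
\[
\|A\|_1\le\|A\|_{1/2}^{1/2}\|A\|^{1/2}\le C\|A\|^{1/2}.
\]
This transfers the bounds and the continuity to the trace norm.
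\end{proof}

\section{Proof of the main results}

We first compare the edge indices of two gaps. For $\kappa\neq0$ there is a gap immediately above zero, whose index we show to vanish. The case $\kappa=0$ is then reached by continuity.

\begin{lem}\label{lem:trace}
Let $\psi,h\in C_c^\infty(0,\infty)$, with $\psi$ supported in a union of gaps. Then $\psi(M)J$ is of trace class and
\[
\Tr\bigl(\psi(M)[\chi,h(M)]\bigr)=i\Tr\bigl((\psi h')(M)J\bigr).
\]
\end{lem}

\begin{proof}
We have $\psi(M)J\in\A_1\cap\A_2$. Duhamel's formula gives
\[
\psi(M)[\chi,e^{-itM}]=\int_0^te^{-i(t-s)M}\psi(M)Je^{-isM}\,ds,
\]
and the trace of this operator is $t\Tr(\psi(M)e^{-itM}J)$. It remains to apply \eqref{eq:fourier} to $h$.
\end{proof}

\begin{prop}\label{prop:index}
The edge index is an integer, independent of $\rho$ and $\chi$. It is constant along any continuous path of pairs $(W,\kappa)$ for which Assumption~\ref{ass} holds, with fixed $\Omega$ and $\ell$, and $\Delta$ remains a gap.
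\end{prop}

\begin{proof}
Let $w\in C_c^\infty(\Delta)$, and let $\psi\in C_c^\infty(\Delta)$ equal $1$ near $\supp w$. By \eqref{eq:zero} and Lemma~\ref{lem:trace},
\begin{equation}\label{eq:exact}
0=\Tr[\chi,\psi(M)w(M)]=i\Tr\bigl((\psi w'+w\psi')(M)J\bigr)=i\Tr\bigl(w'(M)J\bigr).
\end{equation}
This proves independence of $\rho$.

Now take $w(\omega)=\exp\bigl(2\pi i\int_{-\infty}^\omega\rho\bigr)-1$, so that $U=1+w(M)$ is unitary. By \eqref{eq:zero}, \eqref{eq:exact} and Lemma~\ref{lem:trace},
\[
\Tr\bigl(U^*[\chi,U]\bigr)=i\Tr\bigl(((1+\bar w)w')(M)J\bigr)=-\I(\Delta).
\]
Let $\Pi$ be the indicator function of $\{x_2>0\}$, and put $\eta=\chi-\Pi$. Since $\eta w(M)$ and $w(M)\eta$ are of trace class, $\Tr(U^*[\eta,U])=\Tr[\eta,w(M)U^*]=0$. Therefore $\I(\Delta)=\Tr(\Pi-U^*\Pi U)$. This is the trace of a difference of two orthogonal projections, hence an integer \cite{ASS}.

Finally, $\I(\Delta)=2\pi\sum_m\Tr(\rho(M)_{mm}J)$ is continuous along the path, by Proposition~\ref{prop:est}.
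\end{proof}

For $F\in\A$, and switches $\lambda_1$ in $x_1$ and $\lambda_2$ in $x_2$, we introduce the Kubo trace
\[
\tau(F;\lambda_1,\lambda_2)=\Tr\bigl(F\bigl[[\lambda_1,F],[\lambda_2,F]\bigr]\bigr).
\]

\begin{lem}\label{lem:kubo}
If $\lambda_1$ and $\lambda_1-\eta$ are switches in $x_1$, then
\begin{equation}\label{eq:shift}
\tau(F;\lambda_1,\lambda_2)-\tau(F;\lambda_1-\eta,\lambda_2)=3\Tr\bigl(\eta F[\lambda_2,F]F\bigr).
\end{equation}
If $F=P$ is an orthogonal projection, then $\tau=\tau(P)$ does not depend on the switches. If moreover $P$ is $\Z^2$-periodic, with Bloch fibres $P(k)$, then
\begin{equation}\label{eq:kubo}
-2\pi i\,\tau(P)=\frac1{2\pi}\int_{[-\pi,\pi]^2}\F_P .
\end{equation}
\end{lem}

\begin{proof}
Put $D=[\lambda_2,F]$. By cyclicity of the trace, the left-hand side of \eqref{eq:shift} equals
\[
\Tr\eta\bigl(2FDF-F^2D-DF^2\bigr)=3\Tr(\eta FDF)-\Tr[\lambda_2,\eta F^3],
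\]
and the last trace vanishes by \eqref{eq:zero}. For a projection we have $P[\lambda_2,P]P=0$, and the roles of the two variables may be exchanged.

In the periodic case, take for $\lambda_j$ the indicator function of $\{x_j>a_j\}$ and average over $a\in[0,1]^2$. By periodicity, the sum over the diagonal blocks becomes the integral over $a\in\R^2$ of the block at the origin. Since $\int_\R[\lambda_j,P]\,da_j=[x_j,P]$ blockwise,
\[
\tau(P)=\Tr\bigl(1_0P\bigl[[x_1,P],[x_2,P]\bigr]1_0\bigr).
\]
The fibres of $[x_j,P]$ are $i\partial_{k_j}P(k)$, and the trace per cell is the mean of the traces of the fibres. This gives \eqref{eq:kubo}.
\end{proof}

\begin{prop}\label{prop:two}
Let $\Delta_0$ and $\Delta$ be disjoint gaps, with $\Delta_0$ to the left of $\Delta$. Let $P_\pm$ be the spectral projections of $M_\pm$ for the interval between them. Then
\[
\I(\Delta)-\I(\Delta_0)=-2\pi i\bigl(\tau(P_+)-\tau(P_-)\bigr).
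\]
\end{prop}

\begin{proof}
Choose a real $h\in C_c^\infty(0,\infty)$ which equals $1$ between the gaps, with $h'$ supported in $\Delta_0\cup\Delta$. Then $h(M_\pm)=P_\pm$. Put $F=h(M)$ and $D=[\chi,F]$. Let $\psi\in C_c^\infty(\Delta_0\cup\Delta)$ equal $1$ on the supports of $h'$ and $h(1-h)$, and write $F=G+K$ with $K=(\psi h)(M)\in\A_1$. Since $GF=FG=G$, we have $GDG=0$. Hence
\[
FDF=GDK+KDG+KDK
\]
is of trace class. By Lemma~\ref{lem:trace} and Proposition~\ref{prop:index},
\begin{align*}
3\Tr(FDF)&=3\Tr\bigl(((2\psi-\psi^2)h^2)(M)D\bigr)\\
&=i\Tr\bigl((h^3)'(M)J\bigr)=\frac i{2\pi}\bigl(\I(\Delta_0)-\I(\Delta)\bigr).
\end{align*}

For $a\in\Z$ let $\lambda^a$ be the indicator function of $\{x_1>a\}$. By \eqref{eq:shift},
\[
\tau(F;\lambda^{-a},\chi)-\tau(F;\lambda^a,\chi)\to3\Tr(FDF)\qquad\text{as $a\to+\infty$}.
\]
To find the limit of each term, translate the switch $\lambda^a$ back to the origin. The translates of $F$ satisfy the bounds defining $\A$ uniformly. By \eqref{eq:bulk}, their blocks converge in trace norm to those of $P_\pm$ as $a\to\pm\infty$. Dominated convergence in the sum over the blocks gives $\tau(F;\lambda^a,\chi)\to\tau(P_\pm)$. Thus $3\Tr(FDF)=\tau(P_-)-\tau(P_+)$, as required.
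\end{proof}

\begin{lem}\label{lem:bottom}
If $\kappa\ne0$, then $\Delta_0=(0,|\kappa|/\Lambda)$ is a gap and $\I(\Delta_0)=0$.
\end{lem}

\begin{proof}
By Lemma~\ref{lem:low}, $\Delta_0$ is a gap for all the weights $(1-t)W+t$, $0\le t\le1$. By Proposition~\ref{prop:index} we may therefore suppose that $W=1$. Write $\I_\kappa$ for the index of $\Delta_0$. The anti-unitary map $\Theta(E,H)=(\overline E,-\overline H)$ satisfies
\begin{equation}\label{eq:TR}
\Theta R_k\Theta=R_{-k},\qquad\Theta S(\xi)\Theta=-S(\xi),
\end{equation}
whence $\I_{-\kappa}=-\I_\kappa$.

It remains to show that $\I_{-\kappa}=\I_\kappa$. If $d=2$, let $N=\operatorname{diag}(1,1,-1)$. The unitary map $(E,H)\mapsto(NE,-NH)$ preserves $\D$ and transforms $S(\xi)$ into $S(N\xi)$, so it reverses $\kappa$ and leaves $J$ unchanged. If $d=3$, we move the parameter from $|\kappa|$ to $2\pi-|\kappa|$. By Lemma~\ref{lem:low} the interval $\Delta_0$ remains a gap, and multiplication by $e^{2\pi ix_3}$ identifies the final value with $-|\kappa|$.
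\end{proof}

We can now assemble the proof of the first theorem.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Shrinking a gap does not change its index. If $\kappa\neq0$, we may thus apply Proposition~\ref{prop:two} to a small interval around $\omega$ and a gap $(0,\delta)$. The projections $P_\pm$ then have the fibres $P(k)$ used to define $\mathcal B(W_\pm)$. Lemma~\ref{lem:bottom} and \eqref{eq:kubo} give
\[
\I(\Delta)=\mathcal B(W_+)-\mathcal B(W_-).
\]

Now let $\kappa=0$. Changing $\kappa$ perturbs $M_\pm$ by at most $\Lambda|\kappa|$ in norm. A small interval around $\omega$ therefore remains a gap for small $\kappa>0$, and by Proposition~\ref{prop:index} its index is unchanged. By Proposition~\ref{prop:threshold}, the Berry flux at such a value of $\kappa$ is the bulk index at $\kappa=0$. This proves the formula in all cases. Applying it to a flat wall shows that each bulk index is an integer.

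Finally, let $\psi\in C_c^\infty(\Delta)$. Since $\psi(M)J$ is of trace class,
\[
B\mapsto2\pi\Tr\bigl(1_B(M)\psi(M)J\bigr)
\]
is a complex Borel measure. By \eqref{eq:exact} it equals $\I(\Delta)\psi(\omega)\,d\omega$. If $\I(\Delta)\ne0$, it follows that $1_B(M)\ne0$ for every $B\subseteq\Delta$ of positive Lebesgue measure. The singular part of the spectral measure is carried by a null set. Removing this set from any subinterval of $\Delta$, we see that the subinterval meets the absolutely continuous spectrum.
\end{proof}

We pass to periodic edges. All the families below have endpoints $s=\pm\pi$ which are unitarily equivalent through multiplication by $e^{2\pi ix_2}$. The spectral flow is invariant under norm resolvent continuous homotopies of Fredholm families with this property.

\begin{lem}\label{lem:count}
Let Assumption~\ref{ass} hold, with $\Omega$ and $W$ invariant under translation by $e_2$, and let $\omega$ lie in a gap $\Delta$. Then $T_W$ is Fredholm and $\SF T_W=\I(\Delta)$.
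\end{lem}

\begin{proof}
The Floquet transform in $x_2$ decomposes $M$ into the operators $M^\sharp(s)=W^{-1/2}R_kW^{-1/2}$ on $\Omega^\sharp$. For $f\in C_c^\infty(\Delta)$ we have $f(M)\in\A_1$, so its fibres $f(M^\sharp(s))$ are of trace class. The spectrum of $M^\sharp(s)$ in $\Delta$ is therefore discrete, and consists of analytic branches $\omega_j(s)$. Choose $\chi$ with $\sum_{n\in\Z}\chi'(x_2+n)=1$. Then
\begin{align*}
\I(\Delta)&=\int_{-\pi}^\pi\Tr\bigl(\rho(M^\sharp)\,\partial_sM^\sharp\bigr)\,ds
=\sum_j\int\rho(\omega_j(s))\,\omega_j'(s)\,ds\\
&=\int\rho(t)\SF(M^\sharp-t)\,dt .
\end{align*}
By homotopy, the last spectral flow does not depend on $t\in\Delta$. The Fredholm families $W^{-t/2}T_WW^{-t/2}$, $0\le t\le1$, join $T_W$ to $M^\sharp-\omega$, and their resolvents $W^{t/2}(T_W-iW^t)^{-1}W^{t/2}$ are continuous in norm.
\end{proof}

The remaining proof combines the Helmholtz decomposition with the rotation used in excision arguments in index theory. The rotation acts on gradients only.

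\begin{proof}[Proof of Theorem~\ref{thm:indef}]
The map $\nabla_k\colon\V\to L^2$ is bounded below. Indeed, on $\{|x_1|>\ell\}$ we have $|\kappa|\,\|q\|\le\|\nabla_kq\|$, and on the rest of $\Omega^\sharp$ Rellich's theorem applies. The kernel is trivial, because $\nabla_kq=0$ forces $|q|$ to be constant. Consequently $\Gamma(s)$ is continuous in norm.

Call a bounded operator \emph{negligible} if it is compact from $\D$ to the dual space $\D'$. For operators on $L^2\oplus L^2$ we use the same word with $\D\oplus L^2$ in place of $\D$. A self-adjoint negligible perturbation changes the resolvent by a compact operator, and so preserves the Fredholm property. We need two observations.
\begin{enumerate}
\item If $K$ is a bounded matrix function with bounded support, then $K(1-\Gamma)$ is compact from $\D$ to $L^2$. This is Lemma~\ref{lem:helm} with weight $1$. By duality, $(1-\Gamma)K$ is compact from $L^2$ to $\D'$.
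\item If $\varphi\in C_c^\infty(\R)$ is a real function of $x_1$, then $[\varphi,\Gamma]$ is compact. Indeed $(1-\Gamma)\varphi\nabla_kq=-(1-\Gamma)(q\nabla\varphi)$, so $(1-\Gamma)\varphi\Gamma$ is compact by Rellich's theorem, and so is its adjoint.
\end{enumerate}

Choose such a $\varphi$ equal to $\pi/2$ for $|x_1|\le\ell$, and define the unitary operator
\[
O=\begin{pmatrix}\cos\Phi&-\sin\Phi\\ \sin\Phi&\cos\Phi\end{pmatrix},\qquad\Phi=\Gamma\varphi\Gamma .
\]
Since $O-1=\Gamma(O-1)\Gamma$ and $R_k\Gamma=0$, it preserves $\D\oplus L^2$ and commutes with $R_k\oplus(1-\Gamma)$. By (2), modulo compact operators,
\begin{equation}\label{eq:calkin}
\cos\Phi-1\equiv(\cos\varphi-1)\Gamma,\qquad\sin\Phi\equiv(\sin\varphi)\Gamma .
\end{equation}
Put $K=W-W'$ and $Y=W'-\Gamma W'\Gamma$. Then
\[
T_W\oplus L_{W'}=R_k\oplus(1-\Gamma)-\omega\bigl\{(Y\oplus0)+(\Gamma W'\Gamma\oplus\Gamma W'\Gamma)+(K\oplus0)\bigr\}.
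\]

We conjugate the three terms in braces by $O$. Since $Y\Gamma=(1-\Gamma)W'\Gamma$ and $\Gamma Y\Gamma=0$, the first changes by a negligible operator, by \eqref{eq:calkin} and (1). The second commutes with $O$ modulo compact operators, by \eqref{eq:calkin} and (2). By (1), the third differs negligibly from $\Gamma K\Gamma\oplus0$. As $\varphi=\pi/2$ on the support of $K$, the latter is transformed into $0\oplus\Gamma K\Gamma$ modulo compact operators. Altogether,
\[
O^*(T_W\oplus L_{W'})O-(T_{W'}\oplus L_W)\quad\text{is negligible}.
\]
So $T_W\oplus L_{W'}$ is Fredholm if and only if $T_{W'}\oplus L_W$ is. In that case the linear homotopy between the two operators in the last display consists of Fredholm families, which proves \eqref{eq:relative}.

For \eqref{eq:defect}, let $W'$ equal $1$ for $|x_1|\le\ell$ and $W$ elsewhere. Then $L_{W'}$ is invertible by \eqref{eq:ell}, and $\SF T_{W'}$ is given by Lemma~\ref{lem:count} and Theorem~\ref{thm:main}.
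\end{proof}

\appendix
\section{The Berry curvature at zero frequency}

In this appendix we analyse the singularity of $P(k)$ at $k=0$ and compute the threshold term. We use the fact that, in a local orthonormal frame $(u_j)$ of the range of $P$,
\begin{equation}\label{eq:frame}
\F_P=d\sum_j i\,u_j^*du_j .
\end{equation}
In particular the curvature is additive over orthogonal sums, and is unchanged by a constant isometry.

\begin{prop}\label{prop:threshold}
Let $W$ be a crystal, and let $\omega$ lie in a gap for $\kappa=0$. Then $\F_P$ is integrable on $[-\pi,\pi]^2\times\{0\}$. For all sufficiently small $\kappa>0$, the Berry fluxes at $\kappa$ and at $0$ are related by
\[
\mathcal B_\kappa(W)=\mathcal B_0(W)+\gamma(W).
\]
\end{prop}

\begin{proof}
\textit{Step (1).} We show that $P(t\theta)$ extends smoothly to $t=0$ as a function of $t\ge0$ and of the unit vector $\theta$. By Lemma~\ref{lem:low} there is $\delta\in(0,\omega)$ such that $\sigma(\hat M(0))\cap[-2\delta,2\delta]=\{0\}$. For small $k$, the spectral projections $Z(k)$ and $P_1(k)$ of $\hat M(k)$ for $(-\delta,\delta)$ and $(\delta,\omega)$ are analytic. So is the bounded operator $\hat M(k)Z(k)$, which vanishes at $k=0$. Hence
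\[
A(t,\theta)=t^{-1}\hat M(t\theta)Z(t\theta)
\]
is smooth up to $t=0$. From $A=ZAZ$ and $Z(0)\hat M(0)=0$ we find
\[
A(0,\theta)=Z(0)W^{-1/2}S(\theta)W^{-1/2}Z(0).
\]
By Lemma~\ref{lem:low}, $A(t,\theta)$ has no spectrum in $(0,1/\Lambda)$ for small $t>0$, and by continuity the same holds for $t=0$. Its positive spectral projection $P_0(t,\theta)$ is therefore smooth up to $t=0$. Finally, $P(t\theta)=P_0(t,\theta)+P_1(t\theta)$ for $t>0$.

\textit{Step (2).} We identify $P_0(0,\theta)$. The range of $Z(0)$ consists of the fields $W^{1/2}(c+\nabla q)$ with $c\in\C^6$ and $q$ periodic. Let $q_c$ be the minimiser in \eqref{eq:hom}. The formula
\[
\mathcal U\bigl(W_\eff^{1/2}c\bigr)=W^{1/2}(c+\nabla q_c)
\]
defines an isometry on $\C^6$, and we have the orthogonal Helmholtz decomposition
\[
\operatorname{ran}Z(0)=\mathcal U\C^6\oplus W^{1/2}\nabla H^1(\T^d;\C^2).
\]
Periodic gradients, and cross products of two of them, have mean zero. Hence
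\[
\int_{\T^d}(c'+\nabla q')^*S(\theta)(c+\nabla q)\,dx=(c')^*S(\theta)c .
\]
It follows that $A(0,\theta)=\mathcal UW_\eff^{-1/2}S(\theta)W_\eff^{-1/2}\mathcal U^*$, and so $P_0(0,\theta)=\mathcal Up(\theta)\mathcal U^*$.

\textit{Step (3).} By Step (1), the form $\F_P$ is smooth in polar coordinates up to $t=0$, so it is integrable on the plane $k_3=0$. Since $P_1(0)$ does not depend on $\theta$, Step (2) shows that its restriction to $t=0$ is $\F_p$. For small $\kappa>0$ we have $\omega\notin\sigma(\hat M(k))$ whenever $0\le k_3\le\kappa$. We apply Stokes' theorem to the closed form $\F_P$ on
\[
\bigl([-\pi,\pi]^2\times[0,\kappa]\bigr)\setminus\{|k|<t\}.
\]
The lateral faces cancel by periodicity. So the flux through the top equals the flux through the punctured bottom plus the flux through the hemisphere of radius $t$, all oriented upwards. Letting $t\to0$ completes the proof.
\end{proof}

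\begin{lem}\label{lem:gamma}
If $\alpha=0$, then $\gamma(W)$ is given by \eqref{eq:gamma}.
\end{lem}

\begin{proof}
The problem \eqref{eq:hom} decouples, so $W_\eff$ is block diagonal. The constant unitary map $(E,H)\mapsto(E,-H)$ then exchanges the positive and negative spectral projections of $W_\eff^{-1/2}S(\theta)W_\eff^{-1/2}$, which thus have the same curvature. If $p_0$ is the projection onto the kernel, additivity gives $\F_p=-\frac12\F_{p_0}$.

The kernel is spanned by $(\epsilon_\eff^{1/2}\theta,0)$ and $(0,\mu_\eff^{1/2}\theta)$. For a positive matrix $a$, put $u=a^{1/2}\theta/|a^{1/2}\theta|$. On the equator $\theta=(\cos t,\sin t,0)$ we have
\[
i\,u^*du=-\frac{\im(\theta^Ta\,d\theta)}{\theta^Ta\,\theta}
=-\frac{\im a_{12}\;dt}{a_{11}\cos^2t+2\re a_{12}\cos t\sin t+a_{22}\sin^2t},
\]
and the integral of this form over $[0,2\pi]$ is $-2\pi g(a)$. By \eqref{eq:frame} and Stokes' theorem, the integral of $\F_{p_0}$ over the upper hemisphere is $-2\pi(g(\epsilon_\eff)+g(\mu_\eff))$. This proves \eqref{eq:gamma}.
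\end{proof}

\end{document}
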